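\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{{}^{\mathrm b}T}
\newcommand{\mT}{{}^{\varepsilon}T}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ttimes}{\mathbin{\widetilde\times}}
\newcommand{\wt}{\widetilde}

\title{Stretched products of manifolds with fibered corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

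\begin{document}

\begin{abstract}
The ordered product of Kottke and Rochon resolves the cartesian product of
two manifolds with fibered corners. It again has fibered corners, satisfies a
universal property, and supports the product of two wedge metrics or of two
quasi-fibered boundary (QFB) metrics. We show that all three conclusions
survive when an arbitrary collection of fiber diagonals is resolved as well,
and when the factors have wedge singularities and QFB ends at the same time.
As a consequence, the edge and QFB structures on a manifold with fibered
corners of any depth come from generalized products in the sense of Melrose,
whose spaces of all orders have fibered corners. We also show by example that
b-transverse fiber products need not exist in the fibered corners category,
and we give a transversality condition under which they do.
\end{abstract}

\maketitle
\tableofcontents

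\section{Introduction}\label{S:intro}

To study operators on a singular or non-compact space through their Schwartz
kernels, one needs a resolution of the product of the space with itself on
which those kernels look simple. Composition calls for a resolution of the
triple product, and so on. Often the space itself is a manifold with
\emph{fibered corners} \cite{AM,ALMP,DLR}, carrying one of two geometries.
\emph{Wedge} metrics describe the iterated conic singularities of a stratified
space. \emph{Quasi-fibered boundary} (QFB) metrics \cite{CDR} describe iterated
conic behavior at infinity, and include quasi-asymptotically conical (QAC)
metrics \cite{DM} and euclidean metrics on many body spaces \cite{Vasy}.

Kottke and Rochon \cite{KR} found the right product for such spaces. Their
main theorem says that a certain blow-up $X\ttimes Y$ of $X\times Y$, the
\emph{ordered product}, has fibered corners and is a categorical product, and
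that it supports the sum of two wedge metrics or of two QFB metrics. (For a
treatment of products on the side of stratified spaces, see \cite{ABP}.) The
ordered product is only the first step toward the spaces used in analysis,
because it leaves the diagonals of the boundary fibrations unresolved. Kottke
and Rochon announced applications to pseudodifferential calculi, and suggested
their category as a home for Melrose's \emph{generalized products}: sequences
of single, double, triple and higher spaces related by projections and
diagonal inclusions.

Melrose has since axiomatized these in \cite{Mel}. He showed that each one
determines an algebra of pseudodifferential operators, constructed the b,
semiclassical and adiabatic examples, and conjectured that essentially all the
known algebras of this kind arise in this way. Scattering spaces of all orders
for a manifold with boundary are due to Melrose and Singer \cite{MS}. In
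arbitrary depth, the constructions known to us stop at triple spaces: see
\cite{AGR} for the edge calculus, which extends \cite{Mazzeo}, and \cite{KR1}
for the QFB and Qb calculi. Here we extend the product theorem of \cite{KR} so
that it resolves any collection of fiber diagonals, in any number of factors
and in any depth, and we do so for a class of geometries containing both the
wedge and the QFB ones.

\medskip
Let $X$ have fibered corners, with partially ordered set $\cM_1(X)$ of
boundary hypersurfaces. A smooth function is \emph{basic} if it is constant on
the boundary fibers. A \emph{mixed structure} on $X$ is a basic function $\ve$
which defines some set of boundary hypersurfaces, said to be \emph{at
infinity}. Its \emph{scales} are the functions
\[
  s_\cD=\ve^{-1}\prod_{G\in\cD}\rho_G ,
\]
where the $\rho_G$ are boundary defining functions and $\cD\subset\cM_1(X)$ is
a lower set, meaning that $G'<G\in\cD$ implies $G'\in\cD$. The differentials
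of the functions $b/\ve$, with $b$ basic, span a rescaled cotangent bundle
$\mT^*X$ and so define a class of \emph{mixed metrics}. These are the wedge
metrics if no hypersurface is at infinity, and the QFB metrics if all are. In
general they have singular strata which may run off to infinity, as in
$\mathbb C^n/\Gamma$. A \emph{morphism} is a Lipschitz b-map which pulls scales
back to scales, locally and up to bounded factors.

Finitely many of the functions $b/\ve$ give a map $\iota:X^\circ\to\R^N$ whose
chordal distance $\delta(p,q)=|\iota(p)-\iota(q)|$ is canonical up to bounded
factors (Proposition~\ref{P:charts}). If $X_1,\dots,X_n$ are mixed manifolds,
$X_a=X_b$ and $G\in\cM_1(X_a)$, then the function
\begin{equation}\label{E:dab}
  d^G_{ab}=\delta(p_a,p_b)+s_{\le G}(p_a)
\end{equation}
on $X_1^\circ\times\dots\times X_n^\circ$ measures the distance to the fiber
diagonal of $G$ in the factors $a$ and $b$. We also allow $G=X_a$, with
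$s_{\le X_a}=0$, which corresponds to the true diagonal.

\begin{thm*}[Theorems~\ref{T:resolution} and \ref{T:product},
Proposition~\ref{P:compare}]
Let $X_1,\dots,X_n$ be mixed manifolds and let $\Delta$ be any set of triples
$(a,b,G)$ as above. Let $\cS$ consist of the scales of the factors and the
functions $d^G_{ab}$, $(a,b,G)\in\Delta$. There is a resolution
$Z_\Delta\to X_1\times\dots\times X_n$ with the following properties.
\begin{enumerate}
\item $Z_\Delta$ is a mixed manifold, and in particular has fibered corners.
Each boundary hypersurface $H$ is labeled by the set $\cS(H)$ of those
elements of $\cS$ which are negligible at $H$ compared to $\sum_{d\in\cS}d$.
If $H<H'$ then $\cS(H)\supsetneq\cS(H')$, so distinct hypersurfaces whose
labels are not strictly nested are disjoint.
\item Away from the hypersurfaces below $H$, the fibers of $H$ are the
components of the level sets of the limit of $(\iota(p_1),\dots,\iota(p_n))$
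in the radial compactification of euclidean space.
\item Morphisms $W\to Z_\Delta$ correspond bijectively to tuples of morphisms
$F_a:W\to X_a$ for which each $d^G_{ab}$, $(a,b,G)\in\Delta$, pulls back to be
locally comparable to a scale of $W$.
\item $\mT Z_\Delta\cong\bigoplus_a\pi_a^*\,\mT X_a$. In particular a sum of
mixed metrics on the factors is a mixed metric on $Z_\Delta$.
\item $Z_\emptyset$ is the product in the category of mixed manifolds. For two
wedge factors, or two QFB factors, it is the ordered product.
\end{enumerate}
\end{thm*}

\noindent Some remarks:
\begin{itemize}
\item The main theorem of \cite{KR}, for interior maximal or interior minimal
factors, corresponds to $\Delta=\emptyset$ and factors which are all wedge or
all QFB. The theorem above removes both restrictions. Already for
$\Delta=\emptyset$ it covers the product of a wedge metric with a QFB metric.
\item In other respects our setting is narrower than that of \cite{KR}. We
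take boundary fibers to be connected, which does not restrict the classes of
metrics. We keep track of $\ve$ but not of the individual defining functions.
We do not treat the intermediate interior fibrations of \cite{KR}, which are
different from mixed structures.
\item Including the true diagonals compactifies the configuration spaces of a
wedge or QFB manifold, in the manner of Ulyanov's polydiagonal
compactification \cite{Uly}. For QFB factors the result has both kinds of
boundary hypersurface, so mixed structures arise even if one starts without
them.
\end{itemize}

Taking all factors equal gives generalized products.

\begin{thm*}[Theorem~\ref{T:genprod}]
Let $X$ be a connected mixed manifold and $\cD\subset\cM_1(X)$ a lower set.
Let $X[n]$ be the resolution of $X^n$ along all the fiber diagonals of all
$G\in\cD$. Then the $X[n]$, $n\ge1$, form a generalized product whose
structure maps are morphisms of mixed manifolds. Its Lie algebroid consists of
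the b-vector fields of length $O(s_\cD)$. In particular the edge, QFB and Qb
structures, in any depth, come from generalized products with fibered corners.
\end{thm*}

This confirms, for these three structures, the expectation in \cite{KR} and
\cite{Mel} that such spaces exist. We do not address the classification of
generalized products, and we do not claim that $X[2]$ and $X[3]$ coincide with
the spaces of \cite{AGR,KR1}.

The second theorem in the introduction of \cite{KR} asserts that b-transverse
morphisms always have a fiber product with fibered corners. This needs a
stronger hypothesis.

\begin{thm*}[Theorem~\ref{T:fibprod}, Example~\ref{X:counter}]
Morphisms $X_1\to X_0\leftarrow X_2$ which are transverse at every scale have
a fiber product in the category of mixed manifolds, and it is a p-submanifold
of the product of $X_1$ and $X_2$. There are b-transverse morphisms of wedge
manifolds of depth one which have no fiber product, either in this category or
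in the interior maximal category of \cite{KR}.
\end{thm*}

Our proofs do not commute any blow-ups. We choose coordinates in which the
strata and all the fiber diagonals become linear subspaces simultaneously,
resolve the linear problem, and glue by a lifting property. Several
ingredients are borrowed. In the wedge case the linear coordinates are the
singular coordinates of \cite[\S5.1]{KR}. The linear models are real versions
of the wonderful models of De Concini and Procesi \cite{DCP}; see
\cite{Gaiffi} and \cite{AMN}. The criterion \eqref{E:elim} for b-fibrations is
dual to Kottke's notion of an admissible quotient \cite{Kmb}. The passage from
foliations to fibrations follows Palais' theory of regular foliations
\cite{Palais}.

\smallskip
We fix conventions in \S\ref{S:bkg}. Mixed structures, their linear
coordinates and their morphisms are developed in \S\ref{S:mixed}. In
\S\ref{S:res} we prove a resolution theorem for locally linear arrangements,
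which is applied to products in \S\ref{S:prod}. Generalized products are
treated in \S\ref{S:gen} and fiber products in \S\ref{S:fib}.

\section{Background}\label{S:bkg}

We use the terminology of \cite[\S2]{KR} for b-maps, b-fibrations and
p-submanifolds. All b-maps are interior. Manifolds with corners are compact,
except when they are open subsets of compact ones, and their boundary
hypersurfaces are connected and embedded.

For nonnegative functions or metrics on $X^\circ$ we write $A\lesssim B$ if
$A\le CB$ for a constant $C$. We write $A\simeq B$, and say that $A$ and $B$
are \emph{comparable}, if $A\lesssim B\lesssim A$. The word `locally' refers to
neighborhoods of all points of $X$, including boundary points. A
\emph{monomial} is a product of integer powers of boundary defining
coordinates. A function on $X^\circ$ has \emph{poles at the boundary} if it is
locally a monomial times a function smooth on $X$.

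If $E$ is a finite dimensional space of functions on $X^\circ$ with basis
$f_j$, we put
\[
  |E|=\Big(\sum f_j^2\Big)^{1/2},\qquad g_E=\sum df_j^2 .
\]
These are independent of the basis up to comparability. Where $|E|>0$,
evaluation defines a map $[E]$ to the sphere
$S(E^*)=(E^*\setminus0)/(0,\infty)$.

\begin{lem}\label{L:smooth}
Let $\mu$ be a monomial. If $f$ has poles at the boundary and
$|f|\lesssim\mu$, then $f/\mu$ is smooth. If the elements of $E$ have poles at
the boundary and $|E|\simeq\mu$, then $[E]$ extends smoothly to the boundary
and $|E|/\mu$ is smooth and positive.
\end{lem}

\begin{proof}
Write $f/\mu=v/x^\alpha$ with $v$ smooth and all $\alpha_i\geq 0$. If
$\alpha_i>0$, boundedness forces $v$ to vanish on $x_i=0$, and we can cancel a
factor $x_i$. Repeating this proves the first claim. In the second, the
functions $f_j/\mu$ are smooth and have no common zero.
\end{proof}

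\subsection{Fibered corners}
A \emph{fibered corners structure} assigns to each $G\in\cM_1(X)$ a fiber
bundle $\phi_G:G\to B_G$ of manifolds with corners, subject to the following
conditions. If distinct hypersurfaces $G$ and $G'$ meet, their bases have
different dimensions. If $\dim B_G<\dim B_{G'}$, in which case we write
$G<G'$, then:
\begin{itemize}
\item $\phi_G$ restricts to a fibration of $G\cap G'$ onto $B_G$;
\item $G\cap G'=\phi_{G'}^{-1}(\pa_GB_{G'})$, where $\pa_GB_{G'}$ is a union of
disjoint boundary hypersurfaces of $B_{G'}$;
\item on $G\cap G'$, the map $\phi_G$ factors as $\phi_{G'}$ followed by a
fibration $\pa_GB_{G'}\to B_G$.
\end{itemize}
The relation $<$ is a partial order, and the hypersurfaces through any point
form a chain. We assume that the fibers of each $\phi_G$ are connected. This
can always be arranged by replacing $B_G$ with the space of components of
fibers, which changes neither the wedge nor the QFB metrics. As a matter of
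notation we adjoin $X$ to $\cM_1(X)$ as a largest `face', with $B_X=X$ and
$\phi_X$ the identity.

We use the existence of compatible collars (\cite[Prop.~3.7]{AM},
\cite[Lem.~1.4]{DLR}, \cite[App.~A]{KR}). Each $G\in\cM_1(X)$ has a collar
$(r_G,t_G):U_G\to G\times[0,\eta)$ which misses the hypersurfaces disjoint from
$G$, and whose restriction to any $G'>G$ covers, under $\phi_{G'}$, a collar of
$\pa_GB_{G'}$.

\begin{lem}\label{L:extend}
Each $G\in\cM_1(X)$ has a defining function $\rho_G$, and for each
$h\in C^\infty(B_G)$ the function $\phi_G^*h$ has a smooth extension $\wt h$
to $X$, such that $\rho_G$ and $\wt h$ are constant on the fibers of every
hypersurface $G'\not\le G$.
\end{lem}

\begin{proof}
Let $\rho_G$ be a function of $t_G$ which equals $t_G$ near $G$ and is
extended by $1$ outside the collar. Let $\wt h$ be $h\circ\phi_G\circ r_G$
times a cutoff function of $t_G$. On a hypersurface $G'>G$ both $t_G$ and
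$\phi_G\circ r_G$ factor through $\phi_{G'}$. On a hypersurface disjoint from
$G$ both functions are constant.
\end{proof}

We fix such $\rho_G$, and put $\wt h=h$ when $G=X$. For a lower set $\cD$ the
product $\rho_\cD=\prod_{G\in\cD}\rho_G$ is basic: it vanishes on the members
of $\cD$, and Lemma~\ref{L:extend} applies to all other hypersurfaces. We use
the subscripts $<G$ and $\le G$ for the lower sets determined by $G$. In the
same way, $\rho_{<G}\wt h$ is basic for every $h\in C^\infty(B_G)$, including
the case $G=X$.

\section{Mixed structures}\label{S:mixed}

\begin{defn}
A \emph{mixed manifold} is a manifold with fibered corners $X$ together with a
basic function $\ve$, given up to multiplication by positive basic functions.
We require $\ve$ to be a positive smooth multiple of $\prod_G\rho_G$, with $G$
ranging over some set of hypersurfaces, said to be \emph{at infinity}. We put
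\[
  \cE(X)=\{b/\ve: b\text{ basic}\}.
\]
The \emph{scales} of $X$ are the functions $s_\cD=\rho_\cD/\ve\in\cE(X)$, for
lower sets $\cD$. We call $X$ a \emph{wedge manifold} if no hypersurface is at
infinity, and a \emph{QFB manifold} if all are.
\end{defn}

If $G<G'$ then $G'$ meets every fiber of $G$. Since $\ve$ is basic, the
hypersurfaces at infinity therefore form a lower set. In particular one of the
scales is comparable to $1$.

\subsection{Standard charts}
A \emph{graded chart} is a coordinate system
$(y_1,x_1,\dots,y_k,x_k,y_{k+1})$ on a cube
$U=\{0\le x_i<\eta,\ |y_i|<\eta\}$, with each $y_i$ valued in some euclidean
space, together with an integer $0\le m\le k$. We put
\begin{equation}\label{E:linear}
  s_i=\frac{x_1\cdots x_i}{x_1\cdots x_m},\qquad u_{i+1}=s_i\,y_{i+1},
  \qquad 0\le i\le k,
\end{equation}
and $s_{k+1}=0$. For $0\le i\le k$ we call $s_i$ and the components of
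$u_{i+1}$ the \emph{linear functions of level $i$}. One of them is $s_m=1$.
The others are coordinates on $U^\circ$, because
\begin{equation}\label{E:ratios}
  x_i=s_i/s_{i-1},\qquad y_i=u_i/s_{i-1}.
\end{equation}
Let $g_U=\sum d\ell^2$, summed over the linear functions. A function is
\emph{Lipschitz} if its differential is locally bounded with respect to $g_U$.
The forms $d\ell/s_i$, for $\ell\ne1$ of level $i$, are a frame for $\bT^*U$,
with dual frame $s_i\pa_\ell$.

A smooth function on $U$ is \emph{basic at level $j$} if its restriction to
$x_j=0$ depends only on $(y_1,x_1,\dots,y_j)$. It is \emph{basic} if this holds
for $1\le j\le k$. For example, $\ell/s_0$ is basic for every linear function
$\ell$.

\begin{lem}\label{L:lipschitz}
In a graded chart the following hold.
\begin{enumerate}
\item Let $b$ be basic. Use \eqref{E:ratios} to regard $s_0b$ as a function of
independent variables $s_0,u_1,\dots,s_k,u_{k+1}$, ignoring the relation
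$s_m=1$. Then its first partial derivatives are smooth functions of $(x,y)$.
In particular $d(s_0b)$ is a smooth combination of the $d\ell$, and $s_0b$ is
Lipschitz.
\item If $b$ is smooth and $s_0b$ is Lipschitz, then $b$ is basic.
\item If $f/s_0$ and $f'/s_0$ are basic and $|f|\lesssim f'\simeq s_i$, then
$f/f'$ is smooth, and basic at every level $j>i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0\le i<k$ let $c_i=b|_{x_{i+1}=0}$, a function of
$(y_1,x_1,\dots,y_{i+1})$. Put $c_k=b$ and $c_{-1}=0$. Then $c_i-c_{i-1}$
vanishes on $x_j=0$ for every $j\le i$. Hence $s_0b=\sum_is_ib_i$, with $b_i$
a smooth function of $(y_1,x_1,\dots,y_{i+1})$. The claim follows from the
identities
\[
  s_i\,dy_j=\frac{s_i}{s_{j-1}}(du_j-y_j\,ds_{j-1}),\qquad
  s_i\,dx_j=\frac{s_i}{s_{j-1}}(ds_j-x_j\,ds_{j-1}),
\]
in which $s_i/s_{j-1}$ is smooth for $j\le i+1$.

(b) Fix $i\geq1$. For $j>i$, let $V$ be a component of $\pa_{y_j}$, or
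$x_j\pa_{x_j}$ if $j>m$, or $x_j\pa_{x_j}-x_i\pa_{x_i}$ if $j\le m$. Each such
$V$ annihilates the linear functions of level less than $i$, and has length
$\lesssim s_i$. Thus
\[
  |Vb|=|V(s_0b)|/s_0\lesssim x_1\cdots x_i .
\]
So $\pa_{y_j}b$ and $x_j\pa_{x_j}b$ vanish on $x_i=0$ for all $j>i$.

(c) Smoothness follows from Lemma~\ref{L:smooth}. On the dense subset of
$\{x_j=0\}$ where $x_1\cdots x_i\ne0$, the function $f/f'$ is a quotient of
basic functions. Conclude by continuity.
\end{proof}

A graded chart on a mixed manifold is \emph{standard} if the boundary
fibration of each $\{x_j=0\}$ is given by the projection to
$(y_1,x_1,\dots,y_j)$, and $\ve s_0$ is smooth, positive and basic. In such a
chart the elements of $\cE(X)$ are $s_0$ times basic functions. Near the center
of the chart the scales of $X$ are $s_0,\dots,s_k$, up to comparability.

We now construct standard charts which are coherent from one point to another.
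For $p\in X$ let $G_1(p)<\dots<G_k(p)<G_{k+1}(p)=X$ be the faces containing
$p$. Let $c(p,q)$ be the largest $i$ such that $G_i(p)=G_i(q)=G$ and
$\phi_G(p)=\phi_G(q)$, and put $c(p,q)=0$ if there is none. The same
equalities then hold for all smaller $i$. Note that $c(p,q)=k+1$ exactly when
$p=q$.

\begin{prop}\label{P:charts}
Let $X$ be a mixed manifold. There are a finite dimensional space
$E_X\subset\cE(X)$, and a standard chart centered at each $p\in X$ whose
linear functions lie in $E_X$, with the following properties. If $c=c(p,q)$,
the charts at $p$ and $q$ have the same linear functions of level less than
$c$. If $\iota:X^\circ\to\R^N$ is given by a basis of $E_X$ and
$\delta(p',q')=|\iota(p')-\iota(q')|$, then for $(p',q')$ near $(p,q)$,
\begin{equation}\label{E:chord}
  \delta(p',q')\simeq
  \sum_{\operatorname{level}(\ell)<c}|\ell(p')-\ell(q')|+s_c(p')+s_c(q').
\end{equation}
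Here $s_c(p')$ and $s_c(q')$ refer to the charts at $p$ and at $q$. Moreover
$|f(p')-f(q')|\lesssim\delta(p',q')$ for every $f\in\cE(X)$, so that $\delta$
is canonical up to comparability.
\end{prop}

\begin{proof}
For each face $G$, including $X$, choose finitely many functions
$h\in C^\infty(B_G)$ which separate points and whose differentials span every
cotangent space. Let $E_X$ be spanned by $1$, the scales, and the functions
$s_{<G}\wt h$.

\emph{The charts.} Write $G_i=G_i(p)$, and let $m$ be the number of these
which are at infinity. Put
\[
  s_m=1,\qquad s_i=s_{<G_{i+1}}\quad(i\ne m),\qquad
  u_{i+1}=s_{<G_{i+1}}\big(\wt h-\wt h(p)\big).
\]
Here $h$ runs over a subset, specified below, of the functions chosen on
$B_{G_{i+1}}$. Define $x_i$ and $y_i$ by \eqref{E:ratios}. Near $p$ the
function $\ve s_i$ is a positive multiple of $\rho_{G_1}\cdots\rho_{G_i}$.
Hence $x_i$ is a defining function for $G_i$, and $y_{i+1}$ is a positive
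multiple of $\wt h-\wt h(p)$.

Each of $y_1,x_1,\dots,y_j$ is a quotient of basic functions whose denominator
is nonzero on a dense subset of $G_j$ near $p$. So these functions descend to
$B_{G_j}$ near $\phi_{G_j}(p)$. Suppose that $(y_1,x_1,\dots,y_{j-1})$ are
coordinates on $B_{G_{j-1}}$. The face $\pa_{G_{j-1}}B_{G_j}$ is defined by
$x_{j-1}$ and submerses onto $B_{G_{j-1}}$, so $y_1,x_1,\dots,y_{j-1},x_{j-1}$
have independent differentials on $B_{G_j}$. We choose the functions $h$
defining $y_j$ so as to complete them to a coordinate system. The case $j=k+1$
gives a chart on $X$, and it is standard. We make each choice once and for all
for each point of each $B_G$. Then the linear functions of level less than $j$
depend only on $G_j$ and $\phi_{G_j}(p)$, which proves the first property.

\emph{The upper bound.} Let $f\in\cE(X)$. If $c=0$, use $|f|\lesssim s_0$. If
$c\geq1$, then $b=f/s_0$ is a quotient of globally defined basic functions,
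with denominator nonzero at $p$ and $q$. Its restriction to $G_c$ is therefore
given near both points by one and the same function
$b_c(y_1,x_1,\dots,y_c)$. When $p\ne q$, the difference $b-b_c$ vanishes on
$x_j=0$ for all $j\le c$; when $p=q$ it is zero. So in both charts
\[
  f=s_0b_c+O(s_c).
\]
By Lemma~\ref{L:lipschitz}(a), $s_0b_c$ has bounded gradient as a function of
the common variables $s_0,u_1,\dots,s_{c-1},u_c$ on the cone
$\{0<s_i<\eta s_{i-1},\ |u_i|<\eta s_{i-1}\}$, for small $\eta$. This cone is
convex, so $|f(p')-f(q')|$ is bounded by a multiple of the right side of
\eqref{E:chord}.

\emph{The lower bound.} The sum in \eqref{E:chord} is $\lesssim\delta$, since
the linear functions lie in $E_X$. It remains to bound $s_c(p')+s_c(q')$ when
$p\neq q$. It suffices to find $\tau\in E_X$, with $\tau\simeq s_c$ near both
points, and a smooth function $w$ with $\tau w\in E_X$ and $w(p)\ne w(q)$.
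Indeed, $\tau(p')$ and $\tau(q')$ are then bounded linear combinations of
$\tau(p')-\tau(q')$ and $(\tau w)(p')-(\tau w)(q')$.

Let $G=G_{c+1}(p)$ and $G'=G_{c+1}(q)$. If $G=G'$, then
$\phi_G(p)\ne\phi_G(q)$. Take $\tau=s_{<G}$ and $w=\wt h$, where $h$ separates
these two points. If $G\ne G'$, we may assume by symmetry that $G'\not\le G$,
and then $G\neq X$. Take $\tau=s_{\le G_c}$, or $\tau=s_\emptyset$ if $c=0$,
and $\tau w=s_{\le G}$. Then $w$ is the product of the $\rho_{G''}$ with
$G''\le G$ and $G''\not\le G_c$, so $w(p)=0$. A hypersurface through $q$ which
is not $\le G_c$ is $\ge G'$, and hence is not $\le G$. So $w(q)\ne0$.

The last assertion follows from these local bounds and the compactness of
$X\times X$.
\end{proof}

\subsection{Metrics and morphisms}
By Lemma~\ref{L:lipschitz}(a) and Proposition~\ref{P:charts}, the
differentials of the elements of $\cE(X)$ span a locally free
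$C^\infty(X)$-module. In any standard chart the $d\ell$, $\ell\ne1$, form a
frame for it. We denote the corresponding vector bundle by $\mT^*X$ and its
dual by $\mT X$. A \emph{mixed metric} is a bundle metric on $\mT X$, viewed as
a Riemannian metric on $X^\circ$. An example is $g_{E_X}$, and every mixed
metric is locally comparable to $g_U$.

For $m=0$ the frame is $dy_1,\,dx_1,\,d(x_1y_2),\,d(x_1x_2),\dots$. For $m=k$
it consists of $d(1/v_i)$, $d(y_i/v_i)$ and $dy_{k+1}$, where
$v_i=x_i\cdots x_k$. Comparison with the frames in \cite[\S6]{KR} shows that
$\mT X$ is the wedge tangent bundle on a wedge manifold, and the QFB tangent
bundle determined by $\ve$ on a QFB manifold.

\begin{defn}
A \emph{morphism} of mixed manifolds is a b-map $F:X\to X'$ such that
$F^*g'\lesssim g$ for mixed metrics $g$ and $g'$, and such that the pull-back
of each scale of $X'$ is locally comparable to a scale of $X$.
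\end{defn}

A map is called \emph{ordered} in \cite{KR} if the induced map on
hypersurfaces and interiors preserves order. For this purpose the interior of
a wedge manifold is taken to be maximal, and that of a QFB manifold minimal.

\begin{lem}\label{L:morphisms}
Morphisms are simple and b-normal. If a morphism sends a hypersurface $G$ into
a hypersurface $H$, it sends fibers of $G$ into fibers of $H$. Morphisms
between two wedge manifolds, or between two QFB manifolds, are ordered. Between
wedge manifolds, the morphisms are exactly the simple, b-normal, ordered and
fibered maps of \cite[\S4.1]{KR}.
\end{lem}

\begin{proof}
Take standard charts centered at $p$ and $F(p)$, marking the latter with
primes. Then $F^*s'_j\simeq s_{i(j)}$ near $p$, where $i(0)<\dots<i(k')$ and
$i(m')=m$. By Lemma~\ref{L:smooth}, $F^*x'_j$ is a positive smooth multiple of
$x_{i(j-1)+1}\cdots x_{i(j)}$. So $F$ is simple and b-normal. In the wedge case
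$i(0)=0$, and in the QFB case $i(k')=k$, so in these cases $F$ is ordered.

For each linear function $\ell'$, the function $F^*\ell'/s_0$ is basic by
Lemmas~\ref{L:smooth} and \ref{L:lipschitz}(b). By \eqref{E:ratios} and
Lemma~\ref{L:lipschitz}(c), the pull-backs of $y'_1,x'_1,\dots,y'_j$ are basic
at every level greater than $i(j-1)$. This proves the claim about fibers. With
$j=k'+1$ it also shows, in the wedge case, that $F$ is constant on the fibers
of a hypersurface which it sends to the interior.

Conversely, a simple, b-normal, ordered map of wedge manifolds pulls back
$x_1'\cdots x_j'$ to a positive multiple of some $x_1\cdots x_i$. If it is also
fibered, it pulls back basic functions to basic functions, so that
$F^*g_{E_{X'}}\lesssim g$.
\end{proof}

\subsection{Recognizing fibered corners}
The following criterion produces boundary fibrations from local information.

\begin{prop}\label{P:recognize}
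Let $Z$ be a compact manifold with corners, whose hypersurfaces are not assumed
to be embedded. Let $E$ be a finite dimensional space of functions on
$Z^\circ$. Suppose that $Z$ is covered by graded charts whose linear functions
lie in $E$, and in which every $f\in E$ is Lipschitz with $f/s_0$ smooth. Then
$Z$ is a mixed manifold with $\ve=1/|E|$, these charts are standard, and $g_E$
is a mixed metric. Away from the hypersurfaces below $H$, the fibers of
$H\in\cM_1(Z)$ are the components of the level sets of $[E]:H\to S(E^*)$.
\end{prop}

\begin{proof}
In each chart the functions $f/s_0$ are basic by Lemma~\ref{L:lipschitz}(b).
So $\Phi=[E]$ is smooth on $Z$, and on $\{x_i=0\}$ it factors as
$\Phi_U\circ\pi_U$. Here $\pi_U$ is the projection to the cube $B_U$ with
coordinates $(y_1,x_1,\dots,y_i)$. On the interior of $B_U$ these coordinates
are recovered from $\Phi$ by \eqref{E:ratios}. Thus $\Phi_U$ is an injective
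immersion there.

It follows that $\dim B_U$ is the generic rank of $\Phi$ on $\{x_i=0\}$, and so
is constant along each hypersurface. It increases strictly with $i$, so the
hypersurfaces are embedded. Fix one of them, $H$. On a dense set
$\ker d\pi_U=\ker d(\Phi|_H)$. The distributions $\ker d\pi_U$ therefore agree
on overlaps, and define a foliation of $H$ whose plaques are the fibers of the
maps $\pi_U$.

Consider a path in a leaf from the plaque $\pi_U^{-1}(b)$ to the plaque
$\pi_U^{-1}(b')$. Its holonomy is a germ of diffeomorphism
$h:(B_U,b)\to(B_U,b')$ satisfying $\Phi_U\circ h=\Phi_U$. Since $h$ preserves
the interior, where $\Phi_U$ is injective, $h$ is the identity and $b=b'$. So
each leaf has trivial holonomy and meets each chart in at most one plaque.
Covering $H$ by compact subsets of finitely many charts, we see that the leaves
are compact.

For a leaf $\Lambda$ meeting $U$, holonomy transport extends $\pi_U$ to a
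neighborhood of $\Lambda$. The extension is locally a coordinate projection.
After shrinking the neighborhood, it is proper over a neighborhood of
$\pi_U(\Lambda)$, so it is a trivial bundle with fiber $\Lambda$ by Ehresmann's
lemma. Hence the leaf space $B_H$ is a compact Hausdorff manifold with corners,
with charts $B_U$, and $\phi_H:H\to B_H$ is a fiber bundle with connected
fibers.

Suppose that $H$ meets $H'$ and $\dim B_H<\dim B_{H'}$. In each chart
$H\cap H'$ is a union of plaques of $H'$, each contained in a plaque of $H$. So
$H\cap H'$ is the preimage of a union $\pa_HB_{H'}$ of disjoint hypersurfaces
of $B_{H'}$, and $\phi_H$ descends to a map $\pa_HB_{H'}\to B_H$. This map and
the map $H\cap H'\to B_H$ are proper and are locally coordinate projections.
As $B_H$ is connected, both are fibrations onto $B_H$. Thus $Z$ has fibered
corners.

Finally, $|E|/s_0$ is positive and basic. So $\ve=1/|E|$ is $x_1\cdots x_m$
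times a positive basic function in each chart, and it is a mixed structure for
which the charts are standard. The elements of $E$ lie in $\cE(Z)$ and include
the linear functions, so $g_E$ is a mixed metric.
\end{proof}

\section{Resolution of arrangements}\label{S:res}

\subsection{Linear models}
Let $E$ be a finite dimensional vector space with a distinguished nonzero
element $1$. We regard $E$ as the space of affine functions on
$A=\{\xi\in E^*:\xi(1)=1\}$. A \emph{linear system} in $E$ is a finite family
$\cL$ of nonzero subspaces which is closed under sums and contains $\R1$ and
$E$. Let $A^*\subset A$ be the set where $|L|>0$ for all $L\in\cL$. The maps
$[L]$ embed $A^*$ in $\prod_{L\in\cL}S(L^*)$, and we let $\Bl(\cL)$ be the
closure of the image.

A point $z=(z_L)\in\Bl(\cL)$ determines a chain
\[
  E=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_k\supsetneq L_{k+1}=0,
\]
in which $L_{i+1}$ is the sum of all members of $\cL$ contained in
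$\ker z_{L_i}\subset L_i$. For $L\in\cL$ let $i(L)$ be the largest $i$ with
$L\subset L_i$. Then $z_{L_{i(L)}}$ does not vanish identically on $L$. Put
$m=i(\R1)$, and note that $z_{L_m}(1)>0$. An \emph{adapted basis} consists of
elements $s_i\in L_i$ with $z_{L_i}(s_i)>0$ and $s_m=1$, together with tuples
$u_{i+1}$ in $\ker z_{L_i}$ which project to bases of $\ker z_{L_i}/L_{i+1}$.

\begin{lem}\label{L:model}
$\Bl(\cL)$ is a compact manifold with corners with interior $A^*$, embedded in
the product of spheres. For any basis adapted to $z$, the ratios
\eqref{E:ratios} form a graded chart centered at $z$ whose linear functions are
that basis. Near $z$, each $|L|$ is a positive smooth multiple of $s_{i(L)}$.
\end{lem}

\begin{proof}
The ratios $x_i$ and $y_i$ are smooth functions on $S(L_{i-1}^*)$ near
$z_{L_{i-1}}$, and they vanish at $z$. They define a smooth map $\chi$ on a
neighborhood of $z$ in the product of spheres. On the points of $A^*$ near $z$
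we have $s_i>0$, and hence $x_i>0$.

Conversely, \eqref{E:linear} assigns a point of $A$ to each $(x,y)$ with $x>0$.
If $\ell\in L_i$, then $\ell/s_i$ is a polynomial in $(x,y)$ whose value at the
origin is $z_{L_i}(\ell)/z_{L_i}(s_i)$. For $i=i(L)$ this value is nonzero for
some $\ell\in L$. So $|L|/s_{i(L)}$ is smooth and positive, and $[L]$ is smooth,
on a small cube $\{x\ge0\}$. This gives a smooth map $\psi$ from the cube to
$\Bl(\cL)$, which sends the interior into $A^*$ and satisfies
$\chi\psi=\mathrm{id}$. Near $z$ we have $\psi\chi=\mathrm{id}$ on $A^*$, and
hence on $\Bl(\cL)$ by continuity.
\end{proof}

Suppose that a subfamily of $\cL$ generates it under sums. Then
\begin{equation}\label{E:bforms}
  \bT^*\Bl(\cL)\ \text{ is spanned by the forms }\ d\ell/|L|,\quad\ell\in L,
\end{equation}
with $L$ ranging over this subfamily. Indeed, these are smooth b-forms because
$L\subset L_{i(L)}$. Conversely, each $L_i$ is a sum of generators $L$, for
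which $|L|/s_i$ is smooth, so the frame $d\ell/s_i$ lies in their span.

\subsection{Arrangements}
\begin{defn}\label{D:arr}
Let $M$ be a manifold with corners. Let $E\ni1$ be a finite dimensional space
of functions on $M^\circ$ with poles at the boundary. Let $\cS$ be a finite set
of nonnegative functions on $M^\circ$, and let $M^*$ be the set where they are
all positive. We call $(E,\cS)$ an \emph{arrangement} if $M$ is covered by open
sets $U$, each with a subspace $1\in E_U\subset E$ and a linear system $\cL_U$
in $E_U$, such that:
\begin{itemize}
\item[(A1)] $|E|\simeq|E_U|$ and $g_E\simeq g_{E_U}$ on $U^\circ$.
\item[(A2)] Up to comparability on $U^\circ$, the functions $|L|$,
$L\in\cL_U$, are exactly the nonempty sums of elements of $\cS$.
\item[(A3)] There are an open set $\wt U\subset\Bl(\cL_U)$ and a proper b-map
$\beta_U:\wt U\to U$ which restricts to a diffeomorphism
$\wt U^\circ\to U\cap M^*$, whose inverse is evaluation on $E_U$.
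\end{itemize}
\end{defn}

\begin{thm}\label{T:resolution}
An arrangement $(E,\cS)$ on $M$ determines a mixed manifold $Z$ and a b-map
$\beta:Z\to M$, identifying $Z^\circ$ with $M^*$, with the following
properties.
\begin{enumerate}
\item We have $\beta^{-1}(U)\cong\wt U$, and the charts of Lemma~\ref{L:model}
are standard. The mixed structure is $\ve=1/|E|$, and $g_E$ is a mixed metric.
Locally and up to comparability, the scales of $Z$ are the elements of $\cS$.
\item For $H\in\cM_1(Z)$ let $\cS(H)$ be the set of $d\in\cS$ such that
$d/|E|\to0$ at $H$. If $H<H'$, then $\cS(H)\supsetneq\cS(H')$. Away from the
hypersurfaces below $H$, the fibers of $H$ are the components of the level sets
of $[E]$.
\item Let $W$ be a manifold with corners and $F:W\to M$ a b-map. If every
nonempty sum of elements of $\cS$ pulls back to be locally comparable to a
monomial, then $F$ has a unique smooth lift $W\to Z$.
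\item If $W$ is a mixed manifold, composition with $\beta$ is a bijection from
the morphisms $W\to Z$ to the b-maps $F:W\to M$ such that $F^*g_E\lesssim g_W$
and each $F^*d$, $d\in\cS$, is locally comparable to a scale of $W$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $F$ be as in (c), with $W$ not necessarily compact and $F(W)\subset
U$. Then $F(W^\circ)\subset M^*$. The pull-backs of the elements of $E_U$ have
poles at the boundary. By (A2) and Lemma~\ref{L:smooth}, each map $[L]\circ F$
extends smoothly to $W$. This gives a smooth map $W\to\Bl(\cL_U)$ which sends
$W^\circ$ into $\wt U$. Its whole image lies in $\wt U$, because $\beta_U$ is
proper. It is the only lift of $F$, because $W^\circ$ is dense.

Let $U'$ be another open set of the cover. By (A2) and Lemma~\ref{L:model}, the
map $\beta_{U'}$ satisfies the hypothesis of (c). So the identity of
$U\cap U'\cap M^*$ extends to a smooth map from $\beta_{U'}^{-1}(U\cap U')$ to
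$\beta_U^{-1}(U\cap U')$, which is a diffeomorphism by symmetry. The cocycle
condition holds by density. The sets $\wt U$ therefore glue to a manifold with
corners $Z$ with a proper b-map $\beta$ to $M$. It is Hausdorff, since two
points with the same image lie in a common $\wt U$, and it is compact. Part (c)
follows from the local statement just proved.

The linear functions of a chart from Lemma~\ref{L:model} are a basis of $E_U$,
so they lie in $E$. By (A1), each $f\in E$ is Lipschitz in this chart and
satisfies $|f|\lesssim s_0$, so $f/s_0$ is smooth. Hence
Proposition~\ref{P:recognize} applies. Near the center of the chart, each
$d\in\cS$ is comparable to some $s_j$. Conversely $s_j\simeq|L_j|$ is comparable
to a sum of elements of $\cS$, and hence to the largest of them. This proves
(a).

If $d\simeq s_j$, then $d/|E|\simeq x_1\cdots x_j$. So $d$ belongs to the label
of $\{x_i=0\}$ exactly when $j\ge i$. Since every $j$ occurs, (b) follows, the
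description of the fibers being that of Proposition~\ref{P:recognize}.

For (d), let $F$ satisfy the stated conditions. The scales of $W$ are locally
totally ordered monomials, up to comparability, so (c) provides a lift. By (a)
the lift is Lipschitz and pulls scales back to scales. It is a b-map by
Lemma~\ref{L:smooth}, because it pulls $x_i=s_i/s_{i-1}$ back to a smooth
function comparable to a monomial. Thus it is a morphism. The converse is
immediate from (a).
\end{proof}

\section{Products}\label{S:prod}

Let $X_1,\dots,X_n$ be mixed manifolds. Let $\Delta$ be a set of triples
$(a,b,G)$ with $a\ne b$, $X_a=X_b$ and $G\in\cM_1(X_a)\cup\{X_a\}$. When
$G=X_a$ we assume that $\dim X_a>0$, and we put $s_{\le G}=0$. Make the choices
of Proposition~\ref{P:charts} on each factor, in the same way on equal factors.
On $M=X_1\times\dots\times X_n$, let $E$ be the sum of the pull-backs of the
spaces $E_{X_a}$. Let $\cS$ consist of the pull-backs of the scales of the
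factors and the functions $d^G_{ab}$ of \eqref{E:dab}, for $(a,b,G)\in\Delta$.

\begin{thm}\label{T:product}
The pair $(E,\cS)$ is an arrangement. Its resolution $Z_\Delta$ has the
following properties, in addition to those of Theorem~\ref{T:resolution}.
\begin{enumerate}
\item The projections $\pi_a:Z_\Delta\to X_a$ are morphisms, and they induce an
isomorphism $\mT Z_\Delta\cong\bigoplus_a\pi_a^*\,\mT X_a$.
\item Morphisms $W\to Z_\Delta$ correspond bijectively to tuples of morphisms
$F_a:W\to X_a$ such that, for each $(a,b,G)\in\Delta$, the function
\[
  \delta(F_a,F_b)+F_a^*s_{\le G}
\]
is locally comparable to a scale of $W$. In particular $Z_\emptyset$ is the
categorical product.
\item If all the factors are wedge manifolds, so is $Z_\Delta$. If all the
factors are QFB manifolds and no triple has $G=X_a$, then $Z_\Delta$ is a QFB
manifold.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $(p_1,\dots,p_n)\in M$. Let $U=\prod U_a$ be a product of small cubes in
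the charts of Proposition~\ref{P:charts} at the points $p_a$. We mark the
functions belonging to the chart $U_a$ with a subscript $a$. Let $L_{a,i}$ be
the span of its linear functions of level at least $i$, so that
$|L_{a,i}|\simeq s_{a,i}$. Put $E_U=\sum_aL_{a,0}$. The nonconstant linear
functions of the $n$ charts are coordinates on $U^\circ$, and together with $1$
they form a basis of $E_U$. Condition (A1) holds because it holds in each
factor.

If $X_a=X_b$ and $0\le j\le c(p_a,p_b)$, the two charts have the same linear
functions of level less than $j$, and we can define
\[
  D_{ab,j}=L_{a,j}+L_{b,j}+
  \operatorname{span}\{\ell_a-\ell_b:\operatorname{level}(\ell)<j\}.
\]
Given $(a,b,G)\in\Delta$, let $i$ be the number of faces through $p_a$ which
are $\le G$, so that $s_{\le G}\simeq s_{a,i}$ on $U_a$. Put $c=c(p_a,p_b)$. We
claim that
\begin{equation}\label{E:dD}
  d^G_{ab}\simeq|D_{ab,j}|\quad\text{on }U^\circ,\qquad j=\min(c,i).
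\end{equation}
By \eqref{E:chord} we have $d^G_{ab}\simeq|D_{ab,c}|+s_{a,i}$, which proves the
claim if $i\ge c$. If $i<c$, then $s_{b,i}\le s_{a,i}+|s_{a,i}-s_{b,i}|$, and
the last difference is one of the terms of $|D_{ab,c}|$. Also, every term of
level at least $i$ is $\lesssim s_{a,i}+s_{b,i}$. These two facts give
\eqref{E:dD}.

Let $\cL_U$ be generated under sums by $\R1$, the nonzero $L_{a,i}$, and the
spaces $D_{ab,j}$ occurring in \eqref{E:dD}. Since $|L+L'|\simeq|L|+|L'|$,
condition (A2) holds.

For (A3), consider the open set of $z\in\Bl(\cL_U)$ such that
$z_{L_{a,i}}(s_{a,i})>0$ for all $a$ and all nonzero $L_{a,i}$. The ratios
$x_{a,i}$ and $y_{a,i}$ of \eqref{E:ratios} are smooth there. Let $\wt U$ be
the subset where they are all less than the widths of the respective cubes in
absolute value, and let $\beta_U$ be the map they define. On the interior it is
inverse to evaluation. It is a b-map by Lemmas~\ref{L:smooth} and
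\ref{L:model}, because $x_{a,i}\simeq|L_{a,i}|/|L_{a,i-1}|$.

To see that $\beta_U$ is proper, note that on $\wt U$ we have
\[
  |z_L(\ell)|\le Cz_L(s_{a,i})\qquad\text{for $L=L_{a,i}$ and each linear
  function $\ell\in L$.}
\]
These inequalities pass to the closure of $\wt U$. As $z_L\ne0$, they force
$z_L(s_{a,i})>0$ there. So the ratios extend continuously to the closure, and
the preimage of a compact subset of $U$ is closed in $\Bl(\cL_U)$. This proves
(A3).

The metric $g_E$ is comparable to a sum of mixed metrics on the factors. So
(b), and the fact that the $\pi_a$ are morphisms, follow from
Theorem~\ref{T:resolution}(d). The differentials of a basis of $E_U/\R1$ form a
local frame both for $\mT^*Z_\Delta$ and for $\bigoplus\pi_a^*\,\mT^*X_a$, which
completes (a). For (c), in the wedge case $|E|\simeq1$, so $\ve>0$. In the QFB
case every element of $\cS$ is $\gtrsim1$, so $m=k$ in every standard chart.
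\end{proof}

The spaces $Z_\Delta$ do not depend on the choices made, by (b). We now compare
them with the ordered product. It is shown in \cite[\S3.1]{KR} that
$X_1\ttimes X_2$ is the product in the category of manifolds with ordered
corners, whose morphisms are the simple, b-normal, ordered b-maps.

\begin{prop}\label{P:compare}
Let $X_1$ and $X_2$ be both wedge manifolds or both QFB manifolds. Then the
identity of the interior extends to a diffeomorphism from $Z_\emptyset$ to the
interior maximal, respectively interior minimal, ordered product
$X_1\ttimes X_2$. It identifies the components of the boundary fibers.
\end{prop}

\begin{proof}
By Theorem~\ref{T:product}(c) and Lemma~\ref{L:morphisms}, the projections from
$Z_\emptyset$ are simple, b-normal and ordered. They therefore induce a smooth
map $Z_\emptyset\to X_1\ttimes X_2$.

Conversely, let $x_1,\dots,x_k$ define the chain of hypersurfaces through a
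point of $X_1\ttimes X_2$. The projections from this space are simple, b-normal
and ordered. So the scales of the factors pull back to positive multiples of
the monomials $x_1\cdots x_i$ in the wedge case, and of the monomials
$(x_{i+1}\cdots x_k)^{-1}$ in the QFB case. In either case their sums are
comparable to monomials, and Theorem~\ref{T:resolution}(c) provides the inverse
map.

The product metric is a wedge or QFB metric for our structure by
Theorem~\ref{T:product}, and for that of the ordered product by
\cite[\S6]{KR}. Such a metric determines the tangent spaces to the fibers over
the interior of each hypersurface. They are spanned by the b-vector fields
whose length tends to zero there, in the wedge case, or stays bounded there, in
the QFB case.
\end{proof}

\section{Generalized products}\label{S:gen}

Following \cite[\S1]{Mel}, a \emph{generalized product} is a contravariant
functor $\{1,\dots,n\}\mapsto M[n]$ from nonempty finite sets and all maps
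between them to connected manifolds with corners and b-maps, such that:
\begin{itemize}
\item $\dim M[n]$ is an affine function of $n$;
\item injections are sent to simple b-fibrations with connected fibers;
\item surjections are sent to p-embeddings, meaning diffeomorphisms onto
p-submanifolds.
\end{itemize}
Its \emph{Lie algebroid} is the restriction to the diagonal $M[1]\subset M[2]$
of the kernel of the b-differential of the second projection. The anchor map is
the b-differential of the first projection.

Let $X$ be a connected mixed manifold and $\cD\subset\cM_1(X)$ a lower set. Let
$X[n]$ be the space $Z_\Delta$ with all $n$ factors equal to $X$, and with
$\Delta$ the set of all $(a,b,G)$ such that $a\ne b$ and $G\in\cD$. Its
interior is $(X^\circ)^n$, and $X[1]=X$.

\begin{thm}\label{T:genprod}
The projections, permutations and diagonal inclusions among the spaces
$(X^\circ)^n$ extend to morphisms among the $X[n]$, and make them a generalized
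product. The space of sections of its Lie algebroid is
\[
  \cV_\cD=\cV_{\mathrm b}(X)\cap s_\cD\,C^\infty(X;\mT X).
\]
\end{thm}

For $\cD=\emptyset$ we get all b-vector fields, and $X[n]$ is the $n$-fold
categorical product. For $\cD=\cM_1(X)$ we get the edge vector fields if $X$ is
a wedge manifold, and the QFB vector fields if $X$ is a QFB manifold. If $X$ is
QAC and $\cD$ is the set of non-maximal hypersurfaces, we get the Qb vector
fields of \cite{CDR}.

\begin{proof}
\emph{Functoriality.} Let $\sigma:\{1,\dots,n'\}\to\{1,\dots,n\}$ be any map.
The tuple of morphisms $\pi_{\sigma(a)}:X[n]\to X$ pulls $d^G_{ab}$ back to
$d^G_{\sigma(a)\sigma(b)}$ if $\sigma(a)\ne\sigma(b)$, and to
$\pi_{\sigma(a)}^*s_{\le G}$ otherwise. Both are locally comparable to scales
of $X[n]$. So Theorem~\ref{T:product}(b) gives a morphism
$\sigma^*:X[n]\to X[n']$. Functoriality holds on the interiors, and hence
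everywhere.

\emph{Surjections.} Let $\sigma:\{1,\dots,n\}\to\{1,\dots,n'\}$ be surjective.
By compactness, the image of $\sigma^*:X[n']\to X[n]$ is the closure $P$ of the
corresponding diagonal in $(X^\circ)^n$. Let $z\in P$ lie over
$(p_1,\dots,p_n)$. If $\sigma(a)=\sigma(b)$, then $p_a=p_b$ and the two charts
agree. Let $K\subset E_U$ be spanned by the differences $\ell_a-\ell_b$ for all
such pairs. In the interior near $z$, the set $P$ is the common zero set of
$K$.

Let $(L_i)$ be the chain of $z$. Since $z$ is a limit of zeros of $K$, the
functional $z_{L_i}$ vanishes on $K\cap L_i$. We may therefore choose the
adapted basis so that each $u_{i+1}$ contains elements of $K$ projecting to a
basis of $(K\cap L_i)/(K\cap L_{i+1})$. Together these form a basis of $K$. So
$P$ is defined near $z$ by the vanishing of some of the $y$ coordinates, and is
a p-submanifold. A section of $\sigma$ induces a smooth left inverse of
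$\sigma^*$, so $\sigma^*$ is a diffeomorphism onto $P$.

\emph{Injections.} By composition, it suffices to show that the map
$\pi:X[n]\to X[n-1]$ which forgets the last factor is a simple b-fibration. Let
$z\in X[n]$ lie over $(p_1,\dots,p_n)$. Let $(E_U,\cL_U)$ be as in the proof of
Theorem~\ref{T:product}, and let $(E',\cL')$ be the corresponding data at
$(p_1,\dots,p_{n-1})$. Then $E'\subset E_U$ and $\cL'\subset\cL_U$. The key
point is that
\begin{equation}\label{E:elim}
  L\cap E'\in\cL'\cup\{0\}\qquad\text{for every }L\in\cL_U .
\end{equation}

We prove this by passing to annihilators. An element of $E_U^*$ is a tuple
$(\xi_1,\dots,\xi_n)$, with $\xi_a\in L_{a,0}^*$, such that $t=\xi_a(1)$ is
independent of $a$. Let $S_{a,i}\subset L_{a,0}^*$ be the annihilator of
$L_{a,i}$. These subspaces increase with $i$, and the linear functions of level
less than $i$ are coordinates on $S_{a,i}$. For $j\le c(p_a,p_b)$ the common
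coordinates identify $S_{a,j}$ with $S_{b,j}$, and we write $S_j$ for either.
This identification preserves $t$, since $1$ is either a common linear function
of level less than $j$, or lies in both $L_{a,j}$ and $L_{b,j}$.

The annihilators of the members of $\cL_U$ are exactly the subspaces defined by
nonempty lists of conditions of the following three kinds:
\[
  t=0;\qquad \xi_a\in S_{a,i};\qquad
  \xi_a=\xi_b\in S_j\quad\big(1\le j\le c(p_a,p_b),\ G_j(p_a)\in\cD\big).
\]
Here we have used that $\cD$ is a lower set. The annihilator of $L\cap E'$ is
the image of that of $L$ under the projection forgetting $\xi_n$. So we must
show that $\xi_n$ can be eliminated from any such list.

Suppose first that no condition of the third kind involves $\xi_n$. Then we
delete the conditions on $\xi_n$, and add the condition $t=0$ if they force it.
Otherwise, choose a condition $\xi_n=\xi_a\in S_j$ with $j$ minimal. It
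determines $\xi_n$, and we replace it by $\xi_a\in S_{a,j}$. A condition
$\xi_n\in S_{n,i}$ becomes $\xi_a\in S_{a,\min(i,j)}$. A condition
$\xi_n=\xi_b\in S_{j'}$, where $j'\ge j$, becomes redundant if $b=a$, and
becomes $\xi_a=\xi_b\in S_j$ if $b\neq a$. The latter is of the third kind,
because
\[
  c(p_a,p_b)\ge\min\big(c(p_a,p_n),c(p_n,p_b)\big)\ge j .
\]
This proves \eqref{E:elim}.

Now let $(L_i)$ be the chain of $z$, and put $L_i'=L_i\cap E'$. Let
$i_0<\dots<i_r$ be the indices $i$ for which $L'_i\ne L'_{i+1}$. For such an
index, $L_i'$ belongs to $\cL'\subset\cL_U$ by \eqref{E:elim} and is not
contained in $L_{i+1}$. So $z_{L_i}$ is nonzero on $L_i'$, and restricts there
to $z_{L_i'}$. Any member of $\cL'$ contained in $\ker z_{L'_i}$ lies in
$L_{i+1}\cap E'=L'_{i+1}$. Since $L'_{i+1}\in\cL'\cup\{0\}$, it follows that
$(L'_{i_\nu})_{\nu}$ is the chain of $\pi(z)$. It also follows that a basis
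adapted to $\pi(z)$ extends to a basis adapted to $z$, with $s'_\nu=s_{i_\nu}$
and with $u'_{\nu+1}$ a part of $u_{i_\nu+1}$. In the resulting charts $\pi$ is
given by
\begin{equation}\label{E:bfib}
  x'_\nu=x_{i_{\nu-1}+1}\cdots x_{i_\nu},\qquad
  y'_{\nu+1}=\text{some of the components of }y_{i_\nu+1}.
\end{equation}
The image of $\pi$ is compact and dense, so $\pi$ is onto. Thus it is a simple
b-fibration.

\emph{Connectedness.} Each $X[n]$ is connected, since its interior is. Let
$\pi$ be the map induced by any injection. By \eqref{E:bfib} it is open, and
its fiber over an interior point is the closure of a copy of a power of
$X^\circ$, which is connected. Suppose some fiber were the union of two
disjoint nonempty compact sets, and choose disjoint neighborhoods of them. By
properness all nearby fibers would lie in the union of these neighborhoods, and
by openness they would meet both. This contradicts the connectedness of the
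fibers over interior points.

\emph{The Lie algebroid.} Its sections are the vector fields $V$ on $X^\circ$
such that $(V,0)$ extends to a smooth section of $\bT X[2]$ along the diagonal.
We test this over a point $(p,p)$ using \eqref{E:bforms}. Let $j$ be the number
of members of $\cD$ which contain $p$, so that $s_\cD\simeq s_j$ near $p$. The
system $\cL_U$ is generated by $\R1$, the $L_{a,i}$, and the $D_{12,i}$ with
$i\le j$. On the diagonal, $|L_{a,i}|$ and $|D_{12,i}|$ are positive smooth
multiples of $s_i$.

The generators $\R1$ and $L_{2,i}$ impose no condition. The $L_{1,i}$ require
$V\ell\in s_iC^\infty$ for each $\ell$ of level $i$, which says that $V$ is a
b-vector field. The $D_{12,i}$ require $V\ell\in s_iC^\infty$ for every linear
function $\ell$. The strongest of these conditions, for $i=j$, says that
$V\in s_\cD\,C^\infty(X;\mT X)$.
\end{proof}

\section{Fiber products}\label{S:fib}

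In this section $X_1\ttimes X_2$ denotes the product $Z_\emptyset$ of mixed
manifolds. If $s$ is comparable to a scale of $X$ near $p$, let
$T(p,s)\subset\bT_pX$ be the space of values at $p$ of the b-vector fields of
length $\lesssim s$ near $p$. In a standard chart centered at $p$, the space
$T(p,s_i)$ is spanned by the vectors $s_j\pa_\ell$, for $\ell\neq1$ of level
$j\ge i$. It is contained in the span of the vectors $x_l\pa_{x_l}$ and the
components of $\pa_{y_l}$ with $l>i$.

\begin{defn}
Morphisms $F_1:X_1\to X_0$ and $F_2:X_2\to X_0$ are \emph{transverse at every
scale} if
\[
  (F_1)_*T(p_1,F_1^*s)+(F_2)_*T(p_2,F_2^*s)=T(q,s)
\]
whenever $F_1(p_1)=F_2(p_2)=q$ and $s$ is a scale of $X_0$.
\end{defn}

The condition for the largest scale implies b-transversality. For wedge
manifolds it is equivalent to b-transversality, and the remaining conditions
concern directions along the boundary fibers. The identity of $X_0$ is
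transverse at every scale to any morphism.

\begin{thm}\label{T:fibprod}
Suppose that $F_1$ and $F_2$ are transverse at every scale. Then the closure
$P$ of $X_1^\circ\times_{X_0}X_2^\circ$ in $X_1\ttimes X_2$ is a p-submanifold.
It is a mixed manifold, on which a product metric restricts to a mixed metric,
and it is the fiber product of $F_1$ and $F_2$.
\end{thm}

\begin{proof}
Regard $F_1$ and $F_2$ as maps on $X_1\ttimes X_2$. Let $z\in P$, so that
$F_1(z)=F_2(z)=q$. Take a chart from Lemma~\ref{L:model} at $z$, and a standard
chart centered at $q$, marking the latter with primes. Each of $F_1^*s'_j$ and
$F_2^*s'_j$ is comparable near $z$ to one of the $s_i$. They agree at interior
points arbitrarily close to $z$, so both are comparable to the same
$s_{\mu(j)}$. The index $\mu(j)$ increases strictly with $j$. For each linear
function $\ell'\ne1$ of level $j$, put
\[
  w_{\ell'}=(F_1^*\ell'-F_2^*\ell')/s_{\mu(j)} .
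\]
By Lemmas~\ref{L:smooth} and \ref{L:lipschitz}, this function is smooth, and
basic at every level greater than $\mu(j)$. It vanishes at $z$. In the interior
near $z$, the set $P$ is the common zero set of all the $w_{\ell'}$.

Fix $j$ and write $\mu=\mu(j)$. For $a=1,2$, let $V_a$ be a b-vector field on
$X_a$ of length $\lesssim F_a^*s'_j$ near $\pi_a(z)$. By \eqref{E:bforms},
$V=(V_1,V_2)$ lifts to a b-vector field near $z$, whose value at $z$ lies in
$T(z,s_\mu)$. Since $w_{\ell'}(z)=0$, we have
\[
  (Vw_{\ell'})(z)=\lambda\,\frac{d\ell'}{s'_j}
  \big((F_1)_*V_1-(F_2)_*V_2\big),
\]
where $\lambda>0$ is the common value at $z$ of $F_1^*s'_j/s_\mu$ and
$F_2^*s'_j/s_\mu$. The forms $d\ell'/s'_j$ of level $j$ are independent on
$T(q,s'_j)$. By transversality, the corresponding differentials $dw_{\ell'}$
are independent on $T(z,s_\mu)$.

At $z$ these differentials annihilate every $x_l\pa_{x_l}$. They also
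annihilate $\pa_{y_l}$ for $l>\mu+1$, because $w_{\ell'}$ is basic at level
$l-1$. So they are independent on the span of the components of
$\pa_{y_{\mu+1}}$. We may therefore replace some components of $y_{\mu(j)+1}$
by the $w_{\ell'}$ of level $j$, for all $j$ at once. The Jacobian of this
substitution in the $y$ variables is block triangular at $z$, with invertible
diagonal blocks. The new $y_{i+1}$ is basic at all levels greater than $i$, so
the result is again a standard chart.

In this chart $P=\{w=0\}$, so $P$ is a p-submanifold. The remaining coordinates
restrict to a graded chart on $P$. Its linear functions are restrictions of
elements of $E$, and its metric is comparable to the restriction of $g_E$. By
Proposition~\ref{P:recognize}, $P$ is a mixed manifold whose metrics and scales
are, locally and up to comparability, the restrictions of those of
$X_1\ttimes X_2$. Hence the morphisms $W\to P$ are exactly the morphisms
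$W\to X_1\ttimes X_2$ with image in $P$. By density of the interior, these are
the pairs of morphisms $W\to X_a$ whose composites with $F_1$ and $F_2$ agree.
\end{proof}

The hypothesis cannot be weakened to b-transversality.

\begin{ex}\label{X:counter}
Let $I=[0,1]$, and let $\mathbb T^3$ have angular coordinates
$(\alpha,\theta,\psi)$. Consider the following wedge manifolds:
\begin{itemize}
\item $X_0=S^1\times I$, with each boundary circle fibered over a point;
\item $X_1=\mathbb T^3\times I$, with each boundary component fibered over
$\mathbb T^2$ by $(\alpha,\theta)$;
\item $X_2=I$.
\end{itemize}
Put $v=\sin\alpha\cos\psi+\sin\theta\sin\psi$, and define morphisms
\[
  F_1(\alpha,\theta,\psi,t)=(e^{iv},t),\qquad F_2(t)=(1,t).
\]
Since $|v|<\pi$, we have $e^{iv}=1$ exactly on $\Sigma=\{v=0\}$. If
$v=\pa_\psi v=0$, then $\sin\alpha=\sin\theta=0$, and then
$(\pa_\alpha v,\pa_\theta v)=(\pm\cos\psi,\pm\sin\psi)\ne0$. So $0$ is a
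regular value of $v$, and $F_1$ and $F_2$ are b-transverse. The projection
$\Sigma\to\mathbb T^2$ is two-to-one, except over four points, where the fiber
is a circle.

Suppose that $Q$ were a fiber product, either of mixed manifolds or in the
interior maximal category of \cite{KR}. Its projections define a smooth map to
$P=\Sigma\times I$. If we give $P$ the identity boundary fibrations, its maps
to $X_1$ and $X_2$ are morphisms, and so the universal property gives a smooth
section $P\to Q$. The universal property applied to a point shows that
$Q^\circ\to P$ is injective. The two maps are therefore inverse on the
interiors, and hence everywhere, so $Q\cong P$ as manifolds with boundary.

The morphism $Q\to X_1$ sends boundary fibers into boundary fibers. Since
$\Sigma\to\mathbb T^2$ is finite on a dense open set, the boundary fibers of
$Q$ have dimension zero. On the other hand, the morphisms $X_0\to X_1$ and
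$X_0\to X_2$ given by
\[
  (e^{i\psi},t)\mapsto(0,0,\psi,t),\qquad (e^{i\psi},t)\mapsto t
\]
have equal composites with $F_1$ and $F_2$. The induced morphism $X_0\to Q$ is
injective, yet it must send each boundary circle into a single fiber. This is a
contradiction.
\end{ex}

The example concerns only the boundary fibrations. It does not affect the
result of \cite[\S3.3]{KR} that b-transverse fiber products exist in the
category of manifolds with ordered corners.

\end{document}
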